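\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Morphing Contact Representations One Diagonal at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An RT-representation of a plane graph realizes the vertices as touching triangles, each the lower-right half of an axis-parallel rectangle. Angelini, Chaplick, Cornelsen, Da Lozzo, and Roselli proved that one can decide in $O(n^2)$ time whether two RT-representations of an $n$-vertex plane triangulation are joined by a piecewise linear morph, and that in this case a morph with $O(n^2)$ steps can be computed in $O(n^3)$ time.

We give a short proof of this theorem, with the decision time reduced to $O(n)$. We describe a representation by the fractions in which the diagonal of each triangle is shared among the adjacent gaps. Changing the fractions on one diagonal is a linear morph, and a flip in the Schnyder wood amounts to letting one fraction vanish.
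\end{abstract}

\section{Introduction}

A morph deforms one geometric representation of a graph into another without leaving the class of valid representations. We study morphs of contact representations by right triangles.

An \emph{RT-representation} of a plane graph $G$ assigns to each vertex $v$ a triangle $\Delta(v)$, the lower-right half of an axis-parallel rectangle, so that the interiors are disjoint and the touchings reproduce the edges and the embedding of $G$. A \emph{morph} is a family $R_t$, $t\in[0,1]$, of RT-representations of $G$ whose corners move continuously. It is \emph{linear} if each corner has constant velocity, and we then denote it by $\langle R_0,R_1\rangle$. A \emph{piecewise linear morph of length $\ell$} is a concatenation of $\ell$ linear morphs.

\paragraph{Morphs of Node-Link Diagrams.}
Morphs between planar straight-line drawings go back to Cairns~\cite{Cairns}, and $O(n)$ linear steps are known to suffice~\cite{Alamdari}. Floater and Gotsman~\cite{FG} encode a drawing by barycentric weights and interpolate these weights. Erickson and Lin~\cite{EL} found that changing the weights of one edge at a time gives a very simple piecewise linear morph. Barrera-Cruz, Haxell, and Lubiw~\cite{BHL} morph Schnyder drawings by following a sequence of flips.

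\paragraph{Morphs of Contact Representations.}
De Fraysseix, Ossona de Mendez, and Rosenstiehl~\cite{FOR} related triangle contact representations to Schnyder woods. Angelini et al.~\cite{A19,A23} showed that two RT-representations of a triangulation can be morphed exactly when their Schnyder woods are connected by flips of faces, and derived the algorithm stated in the abstract. Rectangular duals were later treated in a similar spirit~\cite{CKKRW}.

The proof in~\cite{A19}, the version we compare with, builds a representation from the $y$-coordinates of the horizontal sides. These must obey a system of inequalities, with special rules for ties. A procedure \textsc{adjust} slides one triangle along a diagonal and propagates the change. Showing that it preserves the inequalities takes two inductions over orderings of the edges, each with several cases. Further lemmas certify that the motion is a linear morph and schedule the moves along each diagonal. The decision algorithm rests on the lattice of Schnyder woods.

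\paragraph{Our Contribution and Outline.}
We reprove the main theorem of~\cite{A19} (Theorem~\ref{thm:main} below) by working with the \emph{sizes} of the triangles and of the gaps between them. Once we prescribe how each diagonal is shared among its gaps, all sizes follow by adding and multiplying nonnegative numbers in a fixed order. So there are no inequalities between positions to maintain, and a tie is just a share equal to zero. Linear morphs and flips can both be read off from this computation.

Section~\ref{sec:prelim} recalls Schnyder labelings. Section~\ref{sec:rt} parametrizes RT-representations by shares. Sections~\ref{sec:tools} and~\ref{sec:morph} prove that flips are necessary and sufficient for a morph, and Section~\ref{sec:decide} decides whether suitable flips exist. Apart from elementary facts on planar graphs and graph search, the proof of Theorem~\ref{thm:main} quotes only Schnyder's acyclicity property.

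Several ideas are borrowed. The characterization by flips, the normalization of the outer face, the realization of a flip by three triangles meeting in a point, and the use of ratios along diagonals are from~\cite{A19}. Linear equations for the sizes of tiles go back to Brooks et al.~\cite{BSST}, and Felsner~\cite{F09} used them for homothetic triangles; see also~\cite{FSS}. Aerts and Felsner~\cite{AF} construct triangle dissections from prescribed ratios along segments. Changing one group of parameters per step follows~\cite{EL}. Section~\ref{sec:decide} is the standard height function argument for orientations~\cite{Propp,F04,ZQ}, included for completeness. What we add is the parametrization of Lemma~\ref{lem:shares} and its two properties in Lemma~\ref{lem:moves}.

\section{Definitions and Preliminaries}\label{sec:prelim}

\paragraph{Basics.}
Throughout, $G$ is a \emph{plane triangulation} with $n$ vertices: a simple maximal planar graph with a prescribed outer face and a prescribed clockwise order on each face.\footnote{If mirror images count as the same plane graph, first compare the cyclic orders of the outer triangles in the two representations. No morph changes this order.} It has $2n-5$ inner faces. We assume $n\ge4$ and return to $n=3$ in the proof of Theorem~\ref{thm:main}. Running times count arithmetic operations on real numbers.

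A \emph{triangle} is always the lower-right half of an axis-parallel rectangle of positive width and height. It has a \emph{left}, a \emph{top}, and a \emph{right} corner. We number its sides clockwise: \emph{side~1} is the diagonal, \emph{side~2} is vertical, and \emph{side~3} is horizontal.

Consider the three directions ``slightly north of east'', ``slightly west of south'', and ``north-west''. From a boundary point of a triangle, one of them leads into the interior, and two do unless the point is a corner. Hence two triangles with disjoint interiors share at most one point, their \emph{contact point}. Moreover, at most three such triangles share a point. If three do, this \emph{triple point} is a left, a top, and a right corner.

The contact graph of triangles with disjoint interiors therefore has a plane drawing. Put each vertex inside its triangle and route each edge through its contact point. At a triple point, let the three edges pass beside the point, through the three empty sectors. The triangles represent $G$ if this plane graph is $G$.

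\paragraph{Schnyder Labelings and Woods.}
An \emph{angle} is a pair $(v,f)$ of an inner face $f$ and one of its vertices $v$. A \emph{Schnyder labeling}~\cite{S89,S90} gives each angle a label $1$, $2$, or $3$, read modulo $3$, such that:
\begin{itemize}
\item[(L1)] the labels in each inner face are $1,2,3$ in clockwise order;
\item[(L2)] clockwise around each inner vertex, the labels form three nonempty intervals of $1$s, $2$s, and $3$s;
\item[(L3)] all angles at the same outer vertex have the same label.
\end{itemize}
By (L1), the outer vertices carry the labels $1,2,3$ in clockwise order, and we call them $X_1,X_2,X_3$. We write $f_i$ for the vertex of $f$ with label $i$, and $F_i(v)=\{f: f_i=v\}$.

Two Schnyder labelings differ by a \emph{flip} of $f$ if they differ in the face $f$ and nowhere else. Then all three labels of $f$ change, by (L1). Since every outer vertex has at least two angles, $f$ has no outer vertex, by (L3). Labelings connected by a sequence of flips are \emph{flip-equivalent}.

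Let $uv$ be an inner edge. When we cross it clockwise around $u$, the label grows by some $a\in\{0,1\}$; when we cross it clockwise around $v$, by some $b\in\{0,1\}$. Going once around the four angles at $uv$ gives $a+b+2\equiv0 \pmod 3$, so $a+b=1$. Direct the edge away from the end where the label grows, and color it with the label at the other end. This is the \emph{Schnyder wood} of the labeling. Inner vertices have out-degree $3$ and outer vertices have out-degree $0$. The directions and the labels at the outer vertices determine all labels.

We use the following classical property~\cite{S89,S90}: \emph{reversing all edges of one color in a Schnyder wood yields an acyclic digraph.} For $j\in\{2,3\}$, an inner edge $f_1f_j$ either has color $j$ and points to $f_j$, or has color $1$ and points to $f_1$. So if we reverse color~$1$ and sort topologically, starting with $X_1$, we obtain in $O(n)$ time a vertex order in which
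\begin{equation}\label{eq:order}
f_1 \text{ precedes } f_2 \text{ and } f_3 \text{ for every inner face } f.
\end{equation}

\section{RT-Representations of Plane Triangulations}\label{sec:rt}

We first read off a Schnyder labeling from a representation. Then we describe all representations with a given labeling.

\subsection{From RT-Representations to Schnyder Labelings}

\begin{lemma}\label{lem:gap}
Let three triangles with disjoint interiors touch pairwise but have no common point. Then they enclose the upper-left half of an axis-parallel rectangle. Its corners are the three contact points, and each of its sides lies on a different one of the triangles.
\end{lemma}

\begin{proof}
The enclosed polygon $Q$ is bounded by three paths between the contact points, one on each triangle. Any other corner of $Q$ is a corner of a triangle and hence reflex. So the contact points are exactly the convex corners of $Q$, and $Q$ lies in their convex hull.

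A generic upward ray from inside $Q$ can enter a triangle only through its horizontal side. Thus $Q$ has a horizontal edge at its maximum $y$-coordinate. Both ends of this edge are convex corners, so it is one of the three paths. Leftward rays show in the same way that a second path is a vertical edge at the minimum $x$-coordinate. Up to translation, the contact points are therefore $(0,0)$, $(0,h)$, and $(w,h)$ with $w,h>0$.

The third triangle contains $(0,0)$ and $(w,h)$. So its left and right corners satisfy $y\le0$, and its top corner satisfies $x\ge w$. The only such points in the convex hull are $(0,0)$ and $(w,h)$. Hence the third path is straight.
\end{proof}

Let $R$ be an RT-representation of $G$. A \emph{labeling of $R$} distributes the labels $1,2,3$ over the three angles of each inner face $f$ so that side $i$ of $\Delta(f_i)$ touches the other two triangles of $f$, for $i=1,2,3$.

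\begin{lemma}\label{lem:label}
Every RT-representation $R$ of $G$ has a labeling, and one can be found in $O(n)$ time. All labelings of $R$ are Schnyder labelings, and they are flip-equivalent.
\end{lemma}

\begin{proof}
The contact points cut the boundary of $\Delta(v)$ into \emph{pieces}, one for each face at $v$, in the cyclic order of these faces. Let $f$ be an inner face.

If the triangles of $f$ have no common point, its three pieces are the sides of the region in Lemma~\ref{lem:gap}, the \emph{gap} of $f$. Then there is exactly one way to label $f$. Otherwise its pieces are a triple point, which we regard as a gap of size zero. The triangles with their left, top, and right corner at this point appear in clockwise order, and they can be labeled $(1,2,3)$ or $(3,1,2)$. In all cases (L1) holds, and the labels are found in constant time.

Each piece lies on the side named by its label, and each corner of a triangle carries at most one piece of length zero. This gives (L2).

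The outer triangles have no common point, since otherwise the outer cycle would enclose no vertex. So they enclose a region as in Lemma~\ref{lem:gap}, the \emph{frame}, which contains all inner triangles. An inner triangle can meet each side of the frame only in a corner, a different one for each side. It therefore avoids the corners of the frame, and so it contains no corner of an outer triangle. Thus no triple point involves an outer triangle. All angles at an outer vertex then have pieces of positive length on one side of the frame, which gives (L3).

Finally, the choices at different triple points are independent. So we can pass from one labeling of $R$ to any other by changing one face at a time.
\end{proof}

\subsection{From Schnyder Labelings to RT-Representations}

Let $U$ be the triangle with corners $(0,0),(1,1),(1,0)$. A representation is \emph{normalized} if
\[
\Delta(X_1)=U,\qquad \Delta(X_2)=U-(1,0),\qquad \Delta(X_3)=U+(0,1).
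\]
Its frame then has the corners $(0,0),(1,1),(0,1)$.

Fix a Schnyder labeling $T$. The $n-2$ sets $F_1(v)$, where $v$ is $X_1$ or an inner vertex, partition the inner faces. We call them \emph{blocks}. A \emph{share vector} for $T$ assigns a number $p_f\ge0$ to each inner face so that:
\begin{itemize}
\item[(S1)] the numbers in each block sum to $1$;
\item[(S2)] for each inner vertex $v$, both $F_2(v)$ and $F_3(v)$ contain a face with $p_f>0$.
\end{itemize}

Given a normalized representation with labeling $T$, define the \emph{share} $p_f$ as the fraction of the diagonal of $\Delta(f_1)$ that bounds the gap of $f$. The shares form a share vector, since each side of an inner triangle is covered by its pieces and has positive length. For the same reason, the widths $w$ and heights $h$ of the triangles and gaps satisfy
\begin{equation}\label{eq:sizes}
\begin{aligned}
w(X_1)&=1, & h(X_1)&=1,\\
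w(f)&=p_f\,w(f_1), & h(f)&=p_f\,h(f_1) &&\text{for inner faces } f,\\
w(v)&=\sum_{f\in F_3(v)}w(f), & h(v)&=\sum_{f\in F_2(v)}h(f) &&\text{for inner vertices } v.
\end{aligned}
\end{equation}
Conversely, the shares can be chosen freely.

\begin{lemma}\label{lem:shares}
For every Schnyder labeling $T$ and every share vector $p$ for $T$, there is exactly one normalized RT-representation $R(T,p)$ of $G$ with labeling $T$ and shares $p$. It can be computed in $O(n)$ time.
\end{lemma}

\begin{proof}
\emph{Sizes.} Process $X_1$ and the inner vertices in the order~\eqref{eq:order}. For each vertex $v$, compute from~\eqref{eq:sizes} first its own size and then the sizes of the faces in $F_1(v)$. Only earlier values are needed, so~\eqref{eq:sizes} has a unique solution. By (S2) and induction, $w(v),h(v)>0$.

\emph{Positions.} Let $M$ be the medial graph of $G$. It has a node for each edge of $G$ and, for each angle $(v,f)$, an arc joining the two edges of $f$ at $v$. Direct the arcs counterclockwise around each inner face. They then run clockwise around each inner vertex. These \emph{face cycles} and \emph{vertex cycles} bound the inner faces of the plane graph $M$, and the arcs at $X_1,X_3,X_2$, in this order, form its \emph{outer cycle}.

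Give the arcs of $f$ with labels $1,2,3$ the respective vectors
\[
(w(f),h(f)),\qquad (0,-h(f)),\qquad (-w(f),0).
\]
They sum to zero along each face cycle. By (S1) and~\eqref{eq:sizes}, the vectors also sum to zero along each vertex cycle, and hence along every cycle of $M$. So there are unique points $c(e)$, one for each edge $e$ of $G$, with $c(X_1X_2)=(0,0)$ and with these vectors as their differences along the arcs. A graph search finds them in $O(n)$ time. The contact points of any representation with the required properties satisfy the same conditions, which proves uniqueness.

\emph{Disjointness.} Draw $M$ with straight arcs on the points $c(e)$.
\begin{itemize}
\item The cycle of a face $f$ traces counterclockwise the upper-left half of a rectangle, possibly a single point. Call it the gap of $f$.
\item By (L2), the cycle of an inner vertex $v$ traces clockwise a triangle $\Delta(v)$ of width $w(v)$ and height $h(v)$. The arcs with label $i$ lie on side $i$.
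\item The outer cycle runs straight from $(0,0)$ to $(1,1)$, then to the left, then down. As it is closed, it traces the normalized frame counterclockwise.
\end{itemize}
Every arc belongs to exactly one face cycle, and also to exactly one of the remaining cycles. Comparing winding numbers around a point $z$ that lies on no arc, we get
\[
\#\{\text{gaps containing }z\}+\#\{\text{inner triangles containing }z\}=
\begin{cases}1&\text{if $z$ is in the frame,}\\0&\text{otherwise.}\end{cases}
\]
So the inner triangles lie in the frame and have disjoint interiors.

\emph{Contacts.} Add the three normalized outer triangles. For each edge $uv$, the point $c(uv)$ lies in both $\Delta(u)$ and $\Delta(v)$. The contact graph is planar and contains the maximal planar graph $G$, so it equals $G$. The triangles of $X_1,X_2,X_3$ surround all others in clockwise order, and the outer face with its clockwise order determines the embedding of a triangulation. We thus have an RT-representation of $G$. By construction, it has labeling $T$ and shares $p$.
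\end{proof}

\section{Geometric Tools}\label{sec:tools}

The next lemma provides all the moves that we need inside the frame.

\begin{lemma}\label{lem:moves}
Let $p$ be a share vector for a Schnyder labeling $T$.
\begin{itemize}
\item[(a)] If $q$ is a share vector for $T$ that agrees with $p$ outside one block, then $\langle R(T,p),R(T,q)\rangle$ is a linear morph.
\item[(b)] If $T'$ differs from $T$ by a flip of $f$ and $p_f=0$, then $p$ is a share vector for $T'$ and $R(T',p)=R(T,p)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $F_1(v)$ be the block. For $t\in[0,1]$, the vector $(1-t)p+tq$ is a share vector, so $R_t=R(T,(1-t)p+tq)$ is an RT-representation of $G$. Follow the computation of its sizes. The size of $v$ is computed before any share from $F_1(v)$ is used, so it is independent of $t$, as are all earlier sizes. The sizes of the faces in $F_1(v)$ are therefore affine functions of $t$. Every later size is a sum of earlier sizes or a constant multiple of one, so it is affine too. The points $c(e)$ are fixed signed sums of arc vectors, and the corners of an inner triangle are the points $c(e)$ of its three outgoing edges. Hence all corners of $R_t$ have constant velocity.

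(b) Whatever its labels are, the face $f$ contributes nothing to (S1), (S2), and~\eqref{eq:sizes}, and its three arcs get the zero vector. So the construction of Lemma~\ref{lem:shares} yields the same triangles for $T$ and $T'$.
\end{proof}

\begin{lemma}\label{lem:norm}
Three linear morphs turn any RT-representation of $G$ into a normalized one with the same labelings.
\end{lemma}

\begin{proof}
First shrink each outer triangle to the homothetic copy that has a side of the frame as a full side. The triangles only get smaller and keep all their contact points. Next apply the map $(x,y)\mapsto(ax+b,cy+d)$, with $a,c>0$, that normalizes the frame. Its convex combinations with the identity have the same form, so they preserve RT-representations. Finally move the left corner of $\Delta(X_2)$ horizontally to $(-1,0)$ and the top corner of $\Delta(X_3)$ vertically to $(1,2)$. No step changes which sides touch which triangles of an inner face.
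\end{proof}

\begin{theorem}[Necessary Condition]\label{thm:nec}
If two RT-representations of $G$ are joined by a morph, then their labelings are flip-equivalent.
\end{theorem}

\begin{proof}
Let $R_t$ be the morph. For each Schnyder labeling $T$, the set of times $t$ at which $T$ is a labeling of $R_t$ is closed, because it is defined by requiring certain continuously moving compact sets to intersect. Take the union of these sets over each flip-equivalence class. By Lemma~\ref{lem:label}, this partitions $[0,1]$ into finitely many closed sets. As $[0,1]$ is connected, only one of them is nonempty.
\end{proof}

\section{A Morphing Algorithm}\label{sec:morph}

\begin{theorem}[Sufficient Condition]\label{thm:suf}
Let $R$ and $R'$ be RT-representations of $G$. Given a sequence of $\ell$ flips from a labeling of $R$ to a labeling of $R'$, a piecewise linear morph from $R$ to $R'$ of length at most $2n+2\ell+2$ can be computed in $O(n(n+\ell))$ time.
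\end{theorem}

\begin{proof}
For a Schnyder labeling $T$, let $u_T$ be the share vector that is uniform on each block, and let $R_T=R(T,u_T)$.

\emph{From a representation with labeling $T$ to $R_T$.} After three steps (Lemma~\ref{lem:norm}) the representation is normalized, so it equals $R(T,p)$ for its shares $p$. Make the $n-2$ blocks uniform one after the other. No positive share becomes zero, so (S2) is preserved, and each change is a linear morph by Lemma~\ref{lem:moves}(a). This takes $n+1$ steps in total.

\emph{From $R_T$ to $R_{T'}$, where $T$ and $T'$ differ by a flip of $f$.} The sets $F_i(v)\setminus\{f\}$ are the same for $T$ and $T'$. For inner $v$ they are nonempty, because (L2) holds in both labelings and $f\in F_i(v)$ holds in at most one of them. So we obtain a share vector $p$ by setting $p_f=0$ and making $p$ uniform on $B\setminus\{f\}$ for each block $B$. It differs from $u_T$ in one block of $T$, and from $u_{T'}$ in one block of $T'$. By Lemma~\ref{lem:moves},
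\[
R_T,\qquad R(T,p)=R(T',p),\qquad R_{T'}
\]
is a piecewise linear morph of length two.

Apply the first construction to $R$, the second to each of the $\ell$ flips, and the first in reverse to $R'$. Each step takes $O(n)$ time by Lemma~\ref{lem:shares}.
\end{proof}

\section{A Decision Algorithm}\label{sec:decide}

It remains to test flip-equivalence and to find a short sequence of flips. This will give the main result.

\begin{theorem}\label{thm:main}
Given two RT-representations of an $n$-vertex plane triangulation, one can decide in $O(n)$ time whether a piecewise linear morph joins them. If one does, then one of length $O(n^2)$ can be computed in $O(n^3)$ time.
\end{theorem}

For a Schnyder labeling $T$, let $D_T$ be the following digraph on the faces of $G$. For each inner edge, as directed in the Schnyder wood, it has an arc from the face on the right to the face on the left. For each outer edge it has two opposite arcs between the incident faces. The sources and sinks of $D_T$ are thus the inner faces bounded by directed cycles of the wood.

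\begin{lemma}\label{lem:flip}
A face $f$ can be flipped in $T$ if and only if it is a source or a sink of $D_T$. The flip reverses exactly the arcs at $f$.
\end{lemma}

\begin{proof}
A flip of $f$ can redirect only edges of $f$. It redirects at least one, since the directions and the outer labels determine the labeling. As it preserves all out-degrees, it reverses a directed cycle, which must be the boundary of $f$.

Conversely, let this boundary be a directed cycle. Then either each angle of $f$ is the last but not the first of its interval in (L2), or each is the first but not the last. Adding $1$ or $-1$, respectively, to the three labels gives a Schnyder labeling.
\end{proof}

Flips do not change the labels at the outer vertices, so let $T$ and $T'$ agree there. Define the \emph{potential} $\pi$ on the faces by setting it to $0$ on the outer face and requiring, for each arc $(f,g)$ of $D_T$,
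\[
\pi(g)-\pi(f)=
\begin{cases}
1&\text{if the arc crosses an inner edge directed differently in $T$ and $T'$,}\\
0&\text{otherwise.}
\end{cases}
\]
These requirements are consistent. Indeed, around a vertex of $G$ the prescribed differences add up to the difference of its out-degrees in $T$ and $T'$, which is zero. Note that $\pi\equiv0$ if and only if $T=T'$. Also $|\pi|\le2n-5$, since $\pi$ changes by at most $1$ between adjacent faces.

\begin{lemma}\label{lem:pot}
The labelings $T$ and $T'$ are flip-equivalent if and only if $\pi$ vanishes on every directed cycle of $D_T$. In this case at most $(2n-5)^2$ flips suffice, and each can be found in $O(n)$ time.
\end{lemma}

\begin{proof}
Keep $T'$ fixed and flip a face $g$ in $T$. By the definition of $\pi$, this lowers $\pi(g)$ by $1$ if $g$ is a sink, raises it by $1$ if $g$ is a source, and changes no other value. Sources and sinks lie on no directed cycle. So flips change neither the directed cycles of $D_T$ nor the values of $\pi$ on them. The condition is therefore necessary, and it is preserved by flips.

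Suppose that it holds and that $\pi(f)>0$ for some face $f$. Follow arcs from $f$ for as long as possible. The potential stays positive along this walk, so no face repeats, and we end in a sink $g$ with $\pi(g)>0$. Flip $g$. If instead $\pi(f)<0$, follow arcs backwards and flip the source reached. Either way $\sum_f|\pi(f)|$ drops by $1$, and it starts at no more than $(2n-5)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n\ge4$. Compute labelings $T$ and $T'$ of the two representations (Lemma~\ref{lem:label}). By Theorems~\ref{thm:nec} and~\ref{thm:suf}, a piecewise linear morph exists if and only if $T$ and $T'$ are flip-equivalent. Reject if they differ at an outer vertex. Otherwise compute $\pi$ and the strong components of $D_T$, and accept if and only if $\pi$ vanishes on all components with more than one face. This takes $O(n)$ time and is correct by Lemma~\ref{lem:pot}. If we accept, that lemma supplies $O(n^2)$ flips in $O(n^3)$ time, and Theorem~\ref{thm:suf} turns them into the required morph.

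For $n=3$, a constant number of steps always suffices. First turn the three triangles into translates of $U$. If they have no common point, use the three steps of Lemma~\ref{lem:norm}. Otherwise use one linear morph that keeps the triple point fixed, so that the triangles stay in three different quadrants. Two translates of $U$ touch exactly when their offset lies on the boundary of the hexagon $U-U$, whose corners are
\[
a_0,\dots,a_5=(1,0),\ (1,1),\ (0,1),\ (-1,0),\ (-1,-1),\ (0,-1).
\]
After a translation, a vertex chosen in advance is represented by $U$, and the other two by $U+a_i$ and $U+a_{i+1}$ for some $i$ modulo $6$. The embedding determines which is which. Since $a_{i+1}-a_i=a_{i+2}$, increasing $i$ by one moves all three offsets along sides of the hexagon and is a linear morph. So any value of $i$ can be reached.
\end{proof}

The consequence for $4$-connected graphs in~\cite{A19} follows as it does there. The \emph{topmost} vertex of a representation is the one with the highest horizontal side, that is, $X_3$.

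\begin{corollary}
Two RT-representations of a $4$-connected plane triangulation with the same topmost vertex are joined by a piecewise linear morph of length $O(n^2)$.
\end{corollary}

\begin{proof}
Their labelings agree at the outer vertices. Any two orientations of the inner edges with out-degree $3$ at inner and $0$ at outer vertices are connected by reversals of directed $3$-cycles~\cite{Brehm,F04}. Here all $3$-cycles bound faces, so these reversals are flips by Lemma~\ref{lem:flip}. Now apply Lemma~\ref{lem:pot} and Theorem~\ref{thm:suf}.
\end{proof}

\section{Conclusions and Open Problems}

The normalized RT-representations with a given Schnyder labeling are parametrized by a convex subset of a product of simplices, and the parametrization is affine in each factor. This fact supplies both the morphs within one Schnyder wood and the flips between woods.

Our bound on the length of a morph is still quadratic, because we perform one flip at a time. Can enough blocks be changed simultaneously to reach $o(n^2)$ steps? The questions of~\cite{A19} on the resolution of the intermediate representations and on plane graphs that are not triangulations are also not settled here.

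\end{document}
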